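\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathbf{e}^3}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Rayleigh--Taylor Instability in Stratified Compressible Fluids with/without Surface Tension}
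\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jiang--Jiang--Jiang proved in 2023 that two compressible viscous fluids in the slab $\mathbb{R}^2\times(h_-,h_+)$, the denser one on top, are nonlinearly unstable under non-periodic perturbations, whatever the surface tension. Their proof combines a local existence theory, high-order nonlinear energy estimates, a correction of the initial data and a bootstrap argument. We give a short, self-contained proof of the full theorem, in which these steps are replaced by one linear estimate and one contraction. The main observation is that the Fourier--Laplace transform of the linearized problem is coercive to the right of the largest growth rate. This gives maximal regularity with an exponential weight, and the unstable solution is then constructed up to its escape time in a single step. The error with respect to the cut-off growing mode is quadratic in the norm of the solution space.
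\end{abstract}
\end{frontmatter}

\section{Introduction}

A heavy fluid resting on a light one stores potential energy, which an arbitrarily small corrugation of the interface may set free. This is the Rayleigh--Taylor (RT) instability \cite{Ray,Tay}. For two compressible viscous layers of infinite horizontal extent, it was established for the nonlinear equations by F.~Jiang, H.~Jiang and S.~Jiang \cite{JJJ}. The purpose of this article is to prove their theorem in a simpler way. We set up the problem first, and state the result in Section \ref{s:main}.

\subsection{Model for two compressible viscous layers}

Let $h_-<0<h_+$. Two fluids fill the slab $\mathcal{O}:=\mathbb{R}^2\times(h_-,h_+)$ and are separated by a free interface. In each of them the density $\rho$ and the velocity $\mathbf{v}$ obey
\begin{gather*}
\rho_t+\dv(\rho\mathbf{v})=0,\qquad
\rho(\mathbf{v}_t+\mathbf{v}\cdot\nabla\mathbf{v})+\dv\big(P(\rho)\bI-\bS(\mathbf{v})\big)=-g\rho\ev,\\
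\bS(\mathbf{v}):=\mu(\nabla\mathbf{v}+\nabla\mathbf{v}^\top)+(\varsigma-2\mu/3)\dv\mathbf{v}\,\bI .
\end{gather*}
Here $g>0$, $(\nabla w)_{ij}=\partial_jw_i$, and the divergence of a matrix is taken row by row. The pressure law $P$ and the viscosities $\mu,\varsigma$ equal $P_+,\mu_+,\varsigma_+$ in the upper fluid and $P_-,\mu_-,\varsigma_-$ in the lower one. The velocity vanishes on $\partial\mathcal{O}$ and is continuous across the interface, where the jump of the normal stress is balanced by surface tension with coefficient $\vartheta\geqslant0$.

Put $\Omega_+:=\mathbb{R}^2\times(0,h_+)$, $\Omega_-:=\mathbb{R}^2\times(h_-,0)$, $\Omega:=\Omega_+\cup\Omega_-$ and $\Sigma:=\mathbb{R}^2\times\{0\}$. Let $\jp{f}$ be the upper trace of $f$ on $\Sigma$ minus its lower trace. An RT equilibrium is a state of rest with interface $\Sigma$, whose density $\bar\rho$ depends only on the height and satisfies, with $\bar P:=P(\bar\rho)$,
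\begin{equation}\label{eq}
\partial_3\bar P=-g\bar\rho\ \text{ in }\Omega,\qquad \jp{\bar P}=0,\qquad \inf\bar\rho>0,\qquad \jp{\bar\rho}>0 .
\end{equation}

\subsection{Reformulation in Lagrangian coordinates}

Let $\zeta=y+\eta(y,t)$, $y\in\Omega$, be the flow map, and set $J:=\det\nabla\zeta$ and $\cA:=(\nabla\zeta)^{-\top}$. A subscript $\cA$ means that $\partial_i$ is replaced by $\sum_k\cA_{ik}\partial_k$. As in \cite{JJJ}, the particles are labelled so that the density is $\bar\rho/J$. The model becomes the \emph{RT problem}
\begin{equation}\label{RT}
\begin{cases}
\eta_t=u&\text{in }\Omega,\\
\bar\rho J^{-1}u_t+\dv_{\cA}\big(P(\bar\rho/J)\bI-\bS_{\cA}(u)\big)=-g\bar\rho J^{-1}\ev&\text{in }\Omega,\\
\jp{P(\bar\rho/J)\bI-\bS_{\cA}(u)}\mathbf{n}=\vartheta\mathcal{H}\mathbf{n},\quad\jp{\eta}=\jp{u}=0&\text{on }\Sigma,\\
(\eta,u)=0&\text{on }\partial\mathcal{O},\\
(\eta,u)|_{t=0}=(\eta^0,u^0)&\text{in }\Omega.
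\end{cases}
\end{equation}
The unit normal $\mathbf{n}$ has the direction of $J\cA\ev=\partial_1\zeta\times\partial_2\zeta$. In terms of the metric $\mathsf{g}:=(\partial_a\zeta\cdot\partial_b\zeta)_{a,b=1,2}$, the curvature is $\mathcal{H}=\sum_{a,b}(\mathsf{g}^{-1})_{ab}\,\partial_a\partial_b\zeta\cdot\mathbf{n}$.

We shall work with the conservation form of \eqref{RT}. Define
\[
\cT:=\bar P\,\bI-\big(P(\bar\rho/J)\bI-\bS_{\cA}(u)\big)J\cA .
\]
By \eqref{eq} and Piola's identity $\dv(J\cA)=0$, the momentum equation and the stress condition read
\begin{equation}\label{cons}
\bar\rho u_t=\dv\cT,\qquad \jp{\cT}\ev=-\vartheta\mathcal{H}J\cA\ev .
\end{equation}
To first order, $J=1+\dv\eta$ and $J\cA=(1+\dv\eta)\bI-\nabla\eta^\top$. Hence the linear part of $\cT$ is $\bS(u)+\bE(\eta)$, where
\[
\bE(\eta):=p\dv\eta\,\bI+\bar P\,(\nabla\eta^\top-\dv\eta\,\bI),\qquad p:=P'(\bar\rho)\bar\rho .
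\]

Suppose that $|\nabla\eta|\leqslant1/2$. The matrix $B$ with rows $\partial_1\zeta$, $\partial_2\zeta$, $\ev$ is then invertible. It has no jump on $\Sigma$, and $BJ\cA\ev=J\cA_{33}\ev$. The third component of the Laplace--Beltrami identity $\Delta_{\mathsf{g}}\zeta=\mathcal{H}\mathbf{n}$, multiplied by $\sqrt{\det\mathsf{g}}=|J\cA\ev|$, is
\[
\mathcal{H}J\cA_{33}=\Delta_\h\eta_3-\dv_\h K,\qquad
K=K(\nabla\eta):=\nabla_\h\eta_3-\sqrt{\det\mathsf{g}}\;\mathsf{g}^{-1}\nabla_\h\eta_3 ,
\]
where the subscript $\h$ refers to the horizontal variables or components. Multiplying the jump condition by $B$, we see that \eqref{cons} is equivalent to
\begin{equation}\label{RT2}
\begin{cases}
\bar\rho u_t-\dv\big(\bS(u)+\bE(\eta)\big)=\dv F&\text{in }\Omega,\\
\jp{\bS(u)+\bE(\eta)}\ev=\jp{G}+\vartheta\dv_\h(K-\nabla_\h\eta_3)\,\ev&\text{on }\Sigma,
\end{cases}
\end{equation}
with $F:=\cT-\bS(u)-\bE(\eta)$ and $G:=-\big(F+(B-\bI)\cT\big)\ev$.

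Only the following structure of the nonlinear terms will be used. It is immediate from their definitions:
\begin{equation}\label{N}
N(\eta):=(F,G,\partial_tK)=\Phi(\nabla\eta)\nabla\eta_t+\Psi(y_3,\nabla\eta).
\end{equation}
In each layer, $\Phi(X)$ is a linear map depending smoothly on the matrix $X$, $|X|\leqslant1/2$, and $\Psi(y_3,X)$ is as smooth as $P$ and $\bar\rho$. The functions $\Phi$, $\Psi$ and $D_X\Psi$ vanish at $X=0$.

\subsection{Earlier work and the main result}\label{s:main}

Guo--Tice \cite{GT} constructed growing modes of the linearized problem by a modified variational method, and bounded the growth of all linear solutions in terms of these modes. For horizontally periodic motion, nonlinear instability was proved by Jang--Tice--Wang \cite{JTW}. For incompressible fluids we refer to Wang--Tice \cite{WT} and Jiang--Jiang--Zhan \cite{JJZ}, and to Pr\"uss--Simonett \cite{PS}, who combined maximal $L^p$-regularity with Henry's instability theorem.

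In the infinite slab a growing mode is not square integrable. Jiang--Jiang--Jiang \cite{JJJ} overcame this by cutting off a periodic mode of nearly maximal growth on a large square, and then applied the bootstrap method of \cite{GS,GHS}. We know of no other proof of their theorem. To state it we fix some notation.

(1) Spaces. $H^k:=H^k(\Omega)$ has norm $\|\cdot\|_k$, so that derivatives are taken in each layer separately. The space $H^{-1}$ is the dual of $H^1_0(\Omega_+)\times H^1_0(\Omega_-)$, whereas $H^1_0:=H^1_0(\mathcal{O})$. We write $|f|_s$ for the $H^s(\mathbb{R}^2)$-norm of the trace of $f$ on $\Sigma$, taken from above if $f$ has a jump.

(2) Solutions. Fix any $\iota>0$ such that $J\geqslant1/2$ whenever $\eta\in H^1_0$ and $\|\eta\|_3\leqslant\iota$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{RT} with
\[
(\eta,u)\in C^0\big([0,T],(H^1_0\cap H^3)\times(H^1_0\cap H^2)\big),\qquad\|\eta(t)\|_3\leqslant\iota .
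\]
The momentum equation then gives $u_t\in C^0([0,T],L^2)$.

(3) Cut-off functions. For $n\geqslant2$ let $\chi_n:\mathbb{R}\to[0,1]$ be smooth, equal to $1$ on $[1-n,n-1]$ and to $0$ outside $(-n,n)$, with each derivative bounded uniformly in $n$. Put $\chi_{n,n}(y):=\chi_n(y_1)\chi_n(y_2)$.

(4) Constants. The constants implied by $\lesssim$ and $\simeq$ may depend on the physical data and on objects fixed once and for all, such as the mode of Proposition \ref{p:mode}. They never depend on $\delta$, $n$, the time interval, or the Fourier and Laplace variables $\xi,z$. We set $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$.

\begin{thm}[{\cite[Theorem 1.1]{JJJ}}]\label{thm}
Let $\vartheta\geqslant0$, and suppose that
\begin{enumerate}
\item[(1)] $P_\pm\in C^4(0,\infty)$ are positive and strictly increasing;
\item[(2)] the viscosities are constant in each fluid, with $\mu_\pm>0$ and $\varsigma_\pm\geqslant0$;
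\item[(3)] $\bar\rho$ is of class $W^{3,\infty}$ on $(h_-,0)$ and on $(0,h_+)$, and satisfies \eqref{eq}.
\end{enumerate}
Then there are positive constants $\epsilon,c_1,\dots,c_8$ and vector fields $\tilde\eta^0,\tilde u^0$, which are $2\pi c_i$-periodic in $y_i$ $(i=1,2)$ and of class $H^1_0\cap H^3$ on the periodic slab, with the following properties. For every $\delta\in(0,c_3]$ and every $n\geqslant\max\{\delta^{-2},c_4\}$ we have $\|\chi_{n,n}(\tilde\eta^0,\tilde u^0)/n\|_3\leqslant c_5$, and there is $u^{\mathrm r}\in H^1_0\cap H^2$ with $\|u^{\mathrm r}\|_2\leqslant c_6$ such that the RT problem with
\begin{equation}\label{data}
(\eta^0,u^0)=\delta n^{-1}\chi_{n,n}(\tilde\eta^0,\tilde u^0)+\delta^2(0,u^{\mathrm r})
\end{equation}
has a unique strong solution on an interval $[0,T]$. The escape time $T^\delta:=c_7^{-1}\ln(\epsilon c_8/\delta)$ lies in $(0,T)$, and
\begin{equation}\label{escape}
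\|\omega_\h(T^\delta)\|_0,\ \|\omega_3(T^\delta)\|_0,\ |\omega_3(T^\delta)|_0\geqslant\epsilon\qquad\text{for }\omega=\eta\text{ and }\omega=u .
\end{equation}
\end{thm}

\begin{rem}
The statement in \cite{JJJ} assumes $\varsigma_\pm>0$. Our proof also shows that the solution differs from the cut-off mode by $O(\delta^2e^{2c_7t})$ in $H^3\times H^2$; see \eqref{err}. The corresponding bound in \cite{JJJ} is $O((\delta e^{c_7t})^{3/2})$ in $H^1\times H^1$.
\end{rem}

\begin{rem}\label{r:reg}
Since $P'(\bar\rho)\bar\rho'=-g\bar\rho$ and $\bar\rho'$ is bounded, we have $\inf p>0$. The equation $\bar\rho'=-g\bar\rho/P'(\bar\rho)$ then shows that $\bar\rho\in C^4$ on each closed layer. Thus $\bar P,\Psi\in C^4$ and $p\in C^3$ there.
\end{rem}

The proof goes as follows. In Section \ref{s:lin} we define the largest growth rate $\Lambda$ by the positivity of a quadratic form, and find a mode whose rate $\lambda$ satisfies $\Lambda<\gamma<2\lambda$ with $\gamma=3\lambda/2$. In Section \ref{s:max} we show that the same positivity makes the transformed linear problem coercive for $\re z\geqslant\gamma$. Consequently the linear problem can be solved without loss of derivatives in norms with the weight $e^{-\gamma t}$, uniformly in the time interval. The nonlinear terms are estimated all at once in Section \ref{s:non}. Since $\gamma<2\lambda$, a source of size $\delta^2e^{2\lambda t}$ produces a response of the same size, and one contraction yields the solution, its initial velocity and the error bound (Section \ref{s:con}). The theorem is read off in Section \ref{s:esc}.

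In particular, we need no local existence theorem, nonlinear energy inequality, regularity theory for the stratified Lam\'e system or Eulerian regularity of the interface, and the compatibility condition requires no separate construction. Apart from textbook functional analysis, we use only the facts in the Appendix.

Several ingredients are borrowed. The variational construction of the mode and inequality \eqref{pos} are due to Guo--Tice \cite{GT}. The cut-off ansatz and the choice $\lambda>2\Lambda/3$ come from \cite{JJJ}. That a rate above $\Lambda/2$ suffices to control quadratic errors is familiar from Grenier's method \cite{Gre}; see \cite{FLMW} for a recent use in an RT problem. Contraction in exponentially weighted spaces is the Lyapunov--Perron device; see \cite{Hen}. Norms depending on the Laplace variable go back to Agranovich--Vishik \cite{AV}. The Laplace transform is a classical tool for viscous free boundary problems \cite{Bea,ST,Den}, and from the work of Solonnikov's school we also take the separation of the tangential stress conditions and the writing of the capillary term as a time integral. What we add is the elementary estimate of Lemma \ref{l:res}, valid on any half-plane $\re z\geqslant\gamma>\Lambda$, and its use in place of the bootstrap.

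\section{Linear instability}\label{s:lin}

\subsection{Quadratic forms}\label{s:forms}

Fix $\xi\in\mathbb{R}^2$. On functions of $y_3$ alone, the operators $\nabla$, $\dv$, $\bS$, $\bE$ are understood with $(\partial_1,\partial_2)$ replaced by $\ii\xi$. For such functions $\|\cdot\|$ is the norm of $L^2(h_-,h_+)$ and $\int$ is the integral over $(h_-,h_+)$. On $V:=H^1_0((h_-,h_+),\mathbb{C}^3)$ consider the Hermitian forms
\begin{gather*}
\cM(w,\varphi):=\int\bar\rho\,w\cdot\overline\varphi,\qquad
\cU(w,\varphi):=\int\bS(w):\overline{\nabla\varphi},\\
\cQ(w,\varphi):=\int\bE(w):\overline{\nabla\varphi}+\vartheta|\xi|^2w_3(0)\overline{\varphi_3(0)} ,
\end{gather*}
and write $\cM(w):=\cM(w,w)$, and so on. They are linked to \eqref{RT2} by Green's formula for a matrix field $Y$,
\begin{equation}\label{green}
\int Y:\overline{\nabla\varphi}=-\int\dv Y\cdot\overline\varphi-\jp{Y}\ev\cdot\overline{\varphi(0)} .
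\end{equation}

Put $\theta:=\ii\xi\cdot w_\h$ and $\psi:=w_3$, so that $\dv w=\theta+\psi'$. Expanding both terms on the left, we find
\begin{equation}\label{null}
\nabla w^\top:\overline{\nabla w}-|\dv w|^2=-2\re(\theta\overline\psi)' .
\end{equation}
The coefficient of $\mu$ in $\bS(w):\overline{\nabla w}$ is
\[
|\nabla w|^2+\nabla w^\top:\overline{\nabla w}-\tfrac23|\dv w|^2=\tfrac12\big|\nabla w+\nabla w^\top-\tfrac23\dv w\,\bI\big|^2\geqslant0 ,
\]
and by \eqref{null} its integral is $\|\nabla w\|^2+\frac13\|\dv w\|^2$. This gives Korn's inequality
\begin{equation}\label{korn}
\cU(w)\geqslant\min\{\mu_+,\mu_-\}\|\nabla w\|^2,\qquad\|\nabla w\|^2=|\xi|^2\|w\|^2+\|w'\|^2 .
\end{equation}
Next we insert \eqref{null} in $\cQ$ and integrate by parts using \eqref{eq}. Then we complete the square, using $\bar\rho'=-g\bar\rho^2/p$ and $\int(\bar\rho|\psi|^2)'=-\jp{\bar\rho}|\psi(0)|^2$. The two results are
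\begin{align}
\cQ(w)&=\int\big(p|\theta+\psi'|^2-2g\bar\rho\re(\theta\overline\psi)\big)+\vartheta|\xi|^2|\psi(0)|^2\label{Q1}\\
&=\int p\,|\theta+\psi'-g\bar\rho\psi/p|^2+\big(\vartheta|\xi|^2-g\jp{\bar\rho}\big)|\psi(0)|^2 .\label{Q2}
\end{align}

Finally, let $\nu$ range over a bounded subset of $\{\re\nu\geqslant0\}$. In each layer,
\begin{equation}\label{ode}
\dv(\bS+\nu\bE)(w)=\operatorname{diag}\big(\mu,\mu,\tfrac43\mu+\varsigma+\nu p\big)w''+A_1w'+A_0w,
\end{equation}
where $\|A_j\|_{C^2}\lesssim\langle\xi\rangle^{2-j}$ by Remark \ref{r:reg}. The diagonal entries have real part at least $\mu$, so their reciprocals are bounded in $C^2$.

\subsection{A growing mode and its cut-off}

The form $q_{s,\xi}:=s^2\cM+s\,\cU+\cQ$ increases with $s\geqslant0$. Define
\[
\Lambda:=\inf\{s>0\mid q_{s,\xi}\geqslant0\text{ on }V\text{ for every }\xi\in\mathbb{R}^2\}.
\]
By \eqref{korn} we have $-\cQ\lesssim\cU$ uniformly in $\xi$. Hence $\Lambda<\infty$, and letting $s\downarrow\Lambda$ gives
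\begin{equation}\label{pos}
\cQ(w)\geqslant-\Lambda^2\cM(w)-\Lambda\,\cU(w)\qquad(w\in V,\ \xi\in\mathbb{R}^2).
\end{equation}

\begin{pro}\label{p:mode}
We have $\Lambda>0$. There are $\lambda\in(2\Lambda/3,\Lambda]$, $\xi^0\neq0$ and $w\in V$, of class $C^4$ on each closed layer, such that $w_\h\not\equiv0$, $w_3(0)\neq0$, and $W:=\re\big(w(y_3)e^{\ii\xi^0\cdot y_\h}\big)$ satisfies
\begin{equation}\label{mode}
\lambda^2\bar\rho W-\dv(\lambda\bS+\bE)(W)=0,\qquad\jp{(\lambda\bS+\bE)(W)}\ev+\vartheta\Delta_\h W_3\,\ev=0 .
\end{equation}
\end{pro}

\begin{proof}
Take $\xi\neq0$ with $\vartheta|\xi|^2<g\jp{\bar\rho}$, and $\psi\in H^1_0(h_-,h_+)$ with $\psi(0)=1$. Choose $\theta\in H^1_0(h_-,h_+)$ close to $g\bar\rho\psi/p-\psi'$ in $L^2$. By \eqref{Q2}, $\cQ$ is negative at $(-\ii\xi\theta/|\xi|^2,\psi)$, and so is $q_{s,\xi}$ for small $s$. Thus $\Lambda>0$.

By the definition of $\Lambda$ there is $\xi^0$ for which $q_{2\Lambda/3,\xi^0}$ takes a negative value. At this frequency $\cQ\geqslant-C\cM$ by \eqref{Q1}, so $q_{s,\xi^0}+C\cM$ is coercive on $V$ for each $s>0$. As $V$ is compactly embedded in $L^2$, the minimum
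\[
\alpha(s):=\min\{q_{s,\xi^0}(w)\mid w\in V,\ \cM(w)=1\}
\]
is attained. The function $\alpha(s)-s^2$ is an infimum of affine functions, hence concave and continuous on $(0,\infty)$. Since $\alpha(2\Lambda/3)<0\leqslant\alpha(\Lambda)$, we have $\alpha(\lambda)=0$ for some $\lambda\in(2\Lambda/3,\Lambda]$.

A minimizer $w$ for $s=\lambda$ satisfies $q_{\lambda,\xi^0}(w,\cdot)=0$. By \eqref{ode} it is $C^4$ on each closed layer, and \eqref{green} gives \eqref{mode}. Moreover $\cQ(w)=-\lambda^2-\lambda\,\cU(w)<0$. So \eqref{Q1} forces $\xi^0\cdot w_\h\not\equiv0$, and \eqref{Q2} forces $w_3(0)\neq0$.
\end{proof}

We fix this mode and set
\begin{equation}\label{gamma}
\gamma:=3\lambda/2\in(\Lambda,2\lambda),\qquad W_n:=\chi_{n,n}W/n\in H^1_0 .
\end{equation}
Let $f_n$ and $b_n$ be the two left-hand sides of \eqref{mode} with $W_n$ in place of $W$.

\begin{lem}\label{l:cut}
There are $m>0$ and $c_4\geqslant2$ such that, for $n\geqslant c_4$,
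\begin{gather}
\|W_n\|_4\lesssim1,\qquad\|f_n\|_2+|b_n|_2\lesssim n^{-1/2},\label{cut1}\\
\|\omega_\h\|_0,\ \|\omega_3\|_0,\ |\omega_3|_0\geqslant2m\qquad\text{for }\omega=W_n\text{ and }\omega=\lambda W_n .\label{cut2}
\end{gather}
\end{lem}

\begin{proof}
The function $W_n$ is $O(1/n)$ in $C^4$ and is supported over a square of area $4n^2$. The functions $f_n,b_n$ are $O(1/n)$ in $C^2$. By \eqref{mode} they vanish wherever $\chi_{n,n}$ is locally constant, so they are supported over a frame of area at most $8n$. This proves \eqref{cut1}. Since $\xi^0\neq0$, for every $a\in\mathbb{C}$ we have
\[
\frac1{n^2}\int_{[1-n,n-1]^2}\big|\re(ae^{\ii\xi^0\cdot y_\h})\big|^2\dd y_\h=\big(2+O(1/n)\big)|a|^2 .
\]
Taking $a=w_j(y_3)$ and recalling that $w_\h\not\equiv0$ and $w_3(0)\neq0$, we get \eqref{cut2}.
\end{proof}

\section{Weighted estimates for the linearized problem}\label{s:max}

Let $I=(t_0,T)$ be a bounded interval and $\partial_t^{-1}:=\int_{t_0}^t$. Guided by \eqref{RT2}, we look for $v(t)\in H^1_0$ such that
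\begin{equation}\label{L}
\begin{cases}
\bar\rho v_t-\dv\big(\bS(v)+\kappa\bE(\partial_t^{-1}v)\big)=\dv F&\text{in }\Omega,\\
\jp{\bS(v)+\kappa\bE(\partial_t^{-1}v)}\ev=\jp{G}+\kappa\vartheta\,\partial_t^{-1}\dv_\h(L-\nabla_\h v_3)\,\ev&\text{on }\Sigma .
\end{cases}
\end{equation}
In this section $F,G,L$ are arbitrary given functions on $\Omega\times I$, and $\kappa\in\{0,1\}$. The value $\kappa=0$ serves only to produce the initial velocity in Corollary \ref{c:R}.

\subsection{The problem at a fixed frequency}

We use the conventions of Section \ref{s:forms}. For $\xi\in\mathbb{R}^2$ and $\re z\geqslant\gamma$ put
\[
r:=(|z|+|\xi|^2)^{1/2}\gtrsim\langle\xi\rangle,\qquad\|f\|_{k,r}:=\sum_{j=0}^kr^{k-j}\|\partial_3^jf\| .
\]
The inequality $|f(0\pm)|^2\lesssim\|f\|^2+\|f\|\|f'\|$ gives
\begin{equation}\label{tr}
|f(0\pm)|\lesssim r^{-1/2}\|f\|_{1,r}.
\end{equation}

\begin{lem}\label{l:res}
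Let $k\in\{1,2\}$ and $\ell\in\mathbb{C}^2$, and let $F(y_3)$, $G(y_3)$ be of class $H^k$ in each layer. The problem
\begin{equation}\label{Lz}
\begin{cases}
z\bar\rho v-\dv(\bS+\kappa z^{-1}\bE)(v)=\dv F,\\
\jp{(\bS+\kappa z^{-1}\bE)(v)}\ev=\jp{G}+\kappa\vartheta z^{-1}\big(\ii\xi\cdot\ell+|\xi|^2v_3(0)\big)\ev
\end{cases}
\end{equation}
has a unique solution $v\in V$, and
\begin{equation}\label{res}
\|v\|_{k+1,r}\lesssim\|(F,G)\|_{k,r}+\langle\xi\rangle^{k-1/2}|\ell| .
\end{equation}
\end{lem}

\begin{proof}
Let $\fa:=z\cM+\cU+\kappa z^{-1}\cQ$. By \eqref{green}, the weak form of \eqref{Lz} is
\begin{equation}\label{weak}
\fa(v,\varphi)=\int\dv F\cdot\overline\varphi-\jp{G}\cdot\overline{\varphi(0)}-\kappa\vartheta z^{-1}(\ii\xi\cdot\ell)\overline{\varphi_3(0)}\qquad(\varphi\in V).
\end{equation}

(1) \emph{Coercivity.} Since $0\leqslant\kappa\re z^{-1}\leqslant1/\gamma$ and $\gamma>\Lambda$, inequalities \eqref{pos} and \eqref{korn} give
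\begin{equation}\label{co1}
\re\fa(\varphi,\varphi)\geqslant(\gamma-\Lambda^2/\gamma)\cM(\varphi)+(1-\Lambda/\gamma)\,\cU(\varphi)\gtrsim\|\nabla\varphi\|^2 .
\end{equation}
Up to an error $O(\|\nabla\varphi\|^2)$, the number $\fa(\varphi,\varphi)$ is the sum of the inertial term and the capillary term. Their moduli are
\[
a_1:=|z|\cM(\varphi),\qquad a_2:=\kappa\vartheta|z|^{-1}|\xi|^2|\varphi_3(0)|^2 .
\]
Hence $|a_1-a_2|\lesssim|\fa(\varphi,\varphi)|+\|\nabla\varphi\|^2$. The two terms cannot both be large, because $|\varphi_3(0)|\lesssim\|\varphi'\|$ implies
\[
a_1a_2\lesssim|\xi|^2\|\varphi\|^2\|\varphi'\|^2\leqslant\|\nabla\varphi\|^4 .
\]
As $a_1\leqslant|a_1-a_2|+\sqrt{a_1a_2}$, we conclude from \eqref{co1} that
\begin{equation}\label{co2}
\|\varphi\|_{1,r}^2\simeq a_1+\|\nabla\varphi\|^2\lesssim|\fa(\varphi,\varphi)| .
\end{equation}
The Lax--Milgram theorem now gives a unique solution of \eqref{weak}.

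(2) \emph{First derivatives.} We claim that
\begin{equation}\label{first}
r^k\|v\|_{1,r}\lesssim r^{k-1}\|(F,G)\|_{1,r}+\langle\xi\rangle^{k-1/2}|\ell| .
\end{equation}
By \eqref{tr}, the first two terms on the right of \eqref{weak} are bounded by a multiple of $r^{-1}\|(F,G)\|_{1,r}\|\varphi\|_{1,r}$.

If $|\xi|^2\leqslant|z|$, then $|z|\simeq r^2$, and the third term is bounded by a multiple of $r^{-2}|\xi||\ell|\|\varphi\|_{1,r}$. Since $r^{k-2}|\xi|\lesssim\langle\xi\rangle^{k-1}$, the choice $\varphi=v$ and \eqref{co2} give \eqref{first}.

If $|\xi|^2>|z|$, then $r\simeq|\xi|$, and we remove the third term by a lifting. Fix $\phi\in C_0^\infty(\sqrt\gamma\,h_-,\sqrt\gamma\,h_+)$ with $\phi(0)=1$, and let
\[
v^*:=-|\xi|^{-2}(\ii\xi\cdot\ell)\,\phi(ry_3)\,\ev\in V,\qquad\text{so that }\ \|v^*\|_{1,r}\lesssim r^{-1/2}|\ell| .
\]
The capillary part of $\fa(v^*,\varphi)$ is exactly the third term in \eqref{weak}, and the remaining part is $O(\|v^*\|_{1,r}\|\varphi\|_{1,r})$. Taking $\varphi=v-v^*$ and using \eqref{co2}, we get
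\[
\|v-v^*\|_{1,r}\lesssim r^{-1}\|(F,G)\|_{1,r}+r^{-1/2}|\ell| ,
\]
and \eqref{first} follows again.

(3) \emph{Higher derivatives.} By \eqref{ode}, in each layer the first equation of \eqref{Lz} expresses $v''$ through $v$, $v'$ and $\dv F$. The coefficients are respectively $O(r^2)$, $O(r)$ and $O(1)$ in $C^1$. This expression and its derivative give
\[
\|v\|_{j+1,r}\lesssim r\|v\|_{j,r}+\|F\|_{j,r}\qquad(1\leqslant j\leqslant k).
\]
Together with \eqref{first}, this proves \eqref{res}.
\end{proof}

\subsection{The time-dependent problem}

For $k=1,2,3$ let $Z^k(I):=L^2(I,H^k)\cap H^1(I,H^{k-2})$, with the norm
\[
\|f\|_{Z^k(I)}^2:=\int_Ie^{-2\gamma t}[f]_k^2\dd t,\qquad[f]_k:=\|f(t)\|_k+\|f_t(t)\|_{k-2}.
\]

\begin{pro}\label{p:max}
Let $k\in\{1,2\}$ and $L\in L^2(I,H^k)$, and let $F,G\in Z^k(I)$ vanish at $t_0$. Then \eqref{L} has exactly one solution $v\in Z^{k+1}(I)$ with $v(t_0)=0$, and
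\begin{equation}\label{max}
\|v\|_{Z^{k+1}(I)}\lesssim\|(F,G)\|_{Z^k(I)}+\|e^{-\gamma t}L\|_{L^2(I,H^k)} .
\end{equation}
\end{pro}

\begin{proof}
A translation in time multiplies both sides of \eqref{max} by the same factor, so let $t_0=0$. Extend the data to $(0,2T)$ by even reflection about $T$, and by zero afterwards. The weight decreases, so the norms grow at most by a factor $\sqrt2$. Let $\hat F,\hat G,\hat L$ be the Laplace transforms in $t$. Then $z\hat F$ and $z\hat G$ are the transforms of $F_t$ and $G_t$.

After a further Fourier transform $\mathcal{F}$ in $y_\h$, problem \eqref{L} becomes \eqref{Lz}, with $\ell$ the trace of $\mathcal{F}\hat L$. We solve it by Lemma \ref{l:res}. The operator defined by $\fa$, and hence its inverse, is continuous in $(z,\xi)$ and holomorphic in $z$. So the solution is measurable in $(z,\xi)$ and holomorphic in $z$. Denote it by $\mathcal{F}\hat v$. Plancherel's theorem and $|z|\geqslant\gamma$ give
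\[
\int_{\mathbb{R}^2}\|\mathcal{F}f\|_{j,r}^2\dd\xi\simeq\sum_{i=0}^j|z|^{j-i}\|f\|_i^2 .
\]
For $j=2,3$ the sum dominates $\|f\|_j^2+\|zf\|_{j-2}^2$. For $j=1,2$ it is dominated by a multiple of that quantity, by \eqref{interp}. Hence \eqref{res} and the trace inequality $|\hat L|_{k-1/2}\lesssim\|\hat L\|_k$ yield
\[
\|\hat v\|_{k+1}+\|z\hat v\|_{k-1}\lesssim\|(\hat F,\hat G,\hat L)\|_k+\|z(\hat F,\hat G)\|_{k-2}\qquad(\re z\geqslant\gamma).
\]
In particular $\hat v$ is locally bounded, and so holomorphic, with values in $H^1_0\cap H^{k+1}$. On each vertical line in this half-plane, the $L^2$-norm of the right-hand side is bounded by a multiple of the right-hand side of \eqref{max}. Apply Lemma \ref{l:PW} to $\hat v$ and to $z\hat v$. It shows that $\hat v$ is the transform of a function $v$ with $v(0)=0$ which satisfies \eqref{max}, and $v$ solves \eqref{L} because the transforms are injective.

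For uniqueness, let the data vanish and put $\sigma:=\partial_t^{-1}v$. Testing \eqref{L} with $v$ gives
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\big(\|\sqrt{\bar\rho}\,v\|_0^2+\kappa\vartheta|\nabla_\h\sigma_3|_0^2\big)+\int_\Omega\bS(v):\nabla v\dd y=-\kappa\int_\Omega\bE(\sigma):\nabla v\dd y .
\]
By \eqref{korn} and Plancherel's theorem, $E(t):=\int_0^t\|\nabla v\|_0^2$ satisfies $E(t)\lesssim\int_0^t\|\nabla\sigma\|_0^2\leqslant T\int_0^tE$. Hence $E=0$ and $v=0$.
\end{proof}

Data that do not vanish at $t=0$ can be treated if the initial velocity is left free. This is the origin of $u^{\mathrm r}$ in \eqref{data}.

\begin{cor}\label{c:R}
Let $T\geqslant1$. There is a linear map $\mathcal{R}:Z^2(0,T)\to Z^3(0,T)$ such that $v=\mathcal{R}(F,G,L)$ solves \eqref{L} on $(0,T)$ with $\kappa=1$, and
\begin{equation}\label{R}
\|v\|_{Z^3(0,\tau)}\lesssim\|(F,G,L)\|_{Z^2(0,\tau)}\qquad\text{for every }\tau\in[1,T].
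\end{equation}
\end{cor}

\begin{proof}
Extend $(F,G)$ to $-1<t<0$ as $(1+t)(F,G)(-t)$. Let $v^1$ be the solution given by Proposition \ref{p:max} on $(-1,T)$ with $\kappa=0$, and put $\sigma^1:=\int_0^tv^1$. Let $v^2$ be the solution given by Proposition \ref{p:max} on $(0,T)$ with $\kappa=1$ and the data
\[
\big(\bE(\sigma^1),\ -\bE(\sigma^1)\ev,\ L-\nabla_\h v^1_3\big),
\]
whose first two entries vanish at $t=0$. Adding the two systems shows that $v:=v^1+v^2$ solves \eqref{L} on $(0,T)$. By uniqueness, \eqref{max} applies to the restrictions of $v^1$ and $v^2$ to $t<\tau$. Together with \eqref{time} for $\sigma^1$, this gives \eqref{R}.
\end{proof}

\section{Estimates of the nonlinear terms}\label{s:non}

\begin{lem}\label{l:N}
Let $k\in\{1,2\}$. Let $\eta,\eta^*\in C^0([0,T],H^3)\cap C^1([0,T],H^2)$ satisfy $\eta(0)=\eta^*(0)$, $\eta_t\in Z^3(0,T)$ and $v:=\eta^*_t-\eta_t\in Z^{k+1}(0,T)$. Assume that $T\geqslant1$ or $v(0)=0$. If
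\[
\beta:=\sup_{[0,T]}\big([\eta]_3+[\eta^*]_3\big)+\Big(\int_0^T[\eta_t]_3^2\dd t\Big)^{1/2}
\]
is smaller than a fixed constant, then
\begin{gather}
[N(\eta)]_2\lesssim[\eta]_3\big([\eta]_3+[\eta_t]_3\big),\label{N1}\\
\|N(\eta^*)-N(\eta)\|_{Z^k(0,T)}\lesssim\beta\|v\|_{Z^{k+1}(0,T)} .\label{N2}
\end{gather}
\end{lem}

\begin{proof}
Put $\sigma:=\eta^*-\eta=\partial_t^{-1}v$ and $X_s:=\nabla\eta+s\nabla\sigma$. By \eqref{N},
\[
N(\eta^*)-N(\eta)=\Phi(X_1)\nabla v+\int_0^1\Big(\big(D\Phi(X_s)\nabla\sigma\big)\nabla\eta_t+D_X\Psi(y_3,X_s)\nabla\sigma\Big)\dd s .
\]
The functions $\Phi$, $D\Phi-D\Phi(0)$ and $D_X\Psi$ are $C^3$ and vanish at $X=0$. Moreover $[\nabla f]_j\lesssim[f]_{j+1}$. So Lemma \ref{l:prod} gives
\[
[N(\eta^*)-N(\eta)]_k\lesssim\beta\big([v]_{k+1}+[\sigma]_{k+1}\big)+[\eta_t]_3[\sigma]_{k+1}.
\]
Multiply by $e^{-\gamma t}$ and take the norm in $L^2(0,T)$. By \eqref{time}, the function $e^{-\gamma t}[\sigma]_{k+1}$ is controlled by $\|v\|_{Z^{k+1}(0,T)}$ both in $L^2$ and in $L^\infty$. This proves \eqref{N2}. Estimate \eqref{N1} follows from Lemma \ref{l:prod} in the same way, since
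\[
N(\eta)=\Phi(\nabla\eta)\nabla\eta_t+\int_0^1D_X\Psi(y_3,s\nabla\eta)\nabla\eta\dd s .\qedhere
\]
\end{proof}

\section{Construction of the solution and error estimates}\label{s:con}

Let $\eta^{\mathrm a}:=\delta e^{\lambda t}W_n$ and $u^{\mathrm a}:=\eta^{\mathrm a}_t$, where $\delta>0$ and $n\geqslant\max\{\delta^{-2},c_4\}$.

\begin{pro}\label{p:con}
There is $\beta_0>0$, independent of $\delta$ and $n$, with the following property. If $T\geqslant1$ and $\delta e^{\lambda T}\leqslant\beta_0$, then for a suitable initial velocity the RT problem has a strong solution on $[0,T]$ with $\eta(0)=\delta W_n$ and
\begin{equation}\label{err}
\|(\eta-\eta^{\mathrm a})(t)\|_3+\|(u-u^{\mathrm a})(t)\|_2\lesssim\delta^2e^{2\lambda t}\qquad(0\leqslant t\leqslant T).
\end{equation}
No other strong solution has the same initial data.
\end{pro}

\begin{proof}
(1) \emph{The equation for the error.} We seek $\eta$ in the form $\eta^v:=\eta^{\mathrm a}+\partial_t^{-1}v$. Then $K=K^0+\partial_t^{-1}\partial_tK$ with $K^0:=K(\delta\nabla W_n)$. Therefore $\eta^v$ solves \eqref{RT2} if and only if $v$ solves \eqref{L} with $\kappa=1$ and the data $N(\eta^v)+N^0$, where $N^0:=(F^0,G^0,0)$ and
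\[
F^0:=-\delta e^{\lambda t}\Big(\int_0^{y_3}f_n(y_\h,s)\dd s\Big)\otimes\ev,\qquad
G^0:=1_{\Omega_+}\big(\vartheta\dv_\h K^0\,\ev-\delta e^{\lambda t}b_n\big).
\]
Since $DK(0)=0$, the chain rule and Lemma \ref{l:prod} give $\|\dv_\h K^0\|_2\lesssim\delta^2\|W_n\|_4^2$. Using \eqref{cut1}, \eqref{N1} and $n^{-1/2}\leqslant\delta$, we obtain
\begin{equation}\label{source}
[N(\eta^{\mathrm a})+N^0]_2\lesssim\delta^2e^{2\lambda t}.
\end{equation}

(2) \emph{The contraction.} Put $\beta:=\delta e^{\lambda T}$. Consider $\Gamma(v):=\mathcal{R}\big(N(\eta^v)+N^0\big)$ on the closed ball
\[
\mathcal{B}:=\{v\in Z^3(0,T)\cap L^2((0,T),H^1_0)\mid\|v\|_{Z^3(0,T)}\leqslant\beta e^{-\gamma T}\}.
\]
For $v\in\mathcal{B}$, estimates \eqref{cut1} and \eqref{time} and the inequality $e^{\gamma t}\leqslant e^{\gamma T}$ give
\begin{equation}\label{small}
\sup_{[0,T]}[\eta^v]_3+\Big(\int_0^T[\eta^v_t]_3^2\dd t\Big)^{1/2}\lesssim\beta .
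\end{equation}
If $\beta_0$ is small, it follows that $\|\eta^v\|_3\leqslant\iota$ and $|\nabla\eta^v|\leqslant1/2$. It also follows, by \eqref{R} and \eqref{N2} with $k=2$, that
\begin{equation}\label{lip}
\|\Gamma(v)-\Gamma(\tilde v)\|_{Z^3(0,\tau)}\leqslant\tfrac12\|v-\tilde v\|_{Z^3(0,\tau)}\qquad(v,\tilde v\in\mathcal{B},\ 1\leqslant\tau\leqslant T).
\end{equation}
On the other hand, \eqref{R}, \eqref{source} and $\gamma<2\lambda$ give
\begin{equation}\label{zero}
\|\Gamma(0)\|_{Z^3(0,\tau)}\leqslant C\delta^2e^{(2\lambda-\gamma)\tau}\qquad(1\leqslant\tau\leqslant T).
\end{equation}
For $\tau=T$ the right-hand side is $C\beta^2e^{-\gamma T}$, which is at most half the radius of $\mathcal{B}$ if $2C\beta_0\leqslant1$. Thus $\Gamma$ is a contraction of $\mathcal{B}$ into itself. Let $v$ be its fixed point. By step (1) and Lemma \ref{l:time}, $(\eta,u):=(\eta^v,\eta^v_t)$ is a strong solution.

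Taking $\tilde v=0$ in \eqref{lip} and using \eqref{zero}, we find
\[
\|v\|_{Z^3(0,\tau)}\leqslant2C\delta^2e^{(2\lambda-\gamma)\tau}\qquad(1\leqslant\tau\leqslant T).
\]
Now \eqref{time} on $(0,\tau)$, with $\tau=\max\{t,1\}$, gives \eqref{err}.

(3) \emph{Uniqueness.} Let $(\eta^*,u^*)$ be a strong solution with the same initial data. Then $v^*:=u^*-u\in Z^2(0,T)$ and $v^*(0)=0$. Let $[0,t_1]$ be the largest interval on which the two solutions agree, and suppose that $t_1<T$. By continuity, $[\eta^*]_3\leqslant[\eta]_3+\beta$ on $[0,t_2]$ for some $t_2>t_1$. On that interval both solutions satisfy \eqref{RT2}. So $v^*$ solves \eqref{L} with $\kappa=1$ and the data $N(\eta^*)-N(\eta)$, which vanish at $t=0$. By \eqref{small}, and by \eqref{max} and \eqref{N2} with $k=1$,
\[
\|v^*\|_{Z^2(0,t_2)}\lesssim\beta\|v^*\|_{Z^2(0,t_2)} .
\]
For small $\beta_0$ this forces $v^*=0$ on $[0,t_2]$, a contradiction.
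\end{proof}

\section{The escape time}\label{s:esc}

We can now prove Theorem \ref{thm}. Take $(\tilde\eta^0,\tilde u^0):=(W,\lambda W)$ and $c_7:=\lambda$. For $i=1,2$ let $c_i:=1/|\xi^0_i|$ if $\xi^0_i\neq0$, and $c_i:=1$ otherwise. Lemma \ref{l:cut} provides $c_4$, $c_5$ and $m$.

Let $\beta_1\in(0,e^{-\lambda}\beta_0]$ be a constant, to be chosen below, and put $c_3:=\beta_1/2$. For $\delta\in(0,c_3]$ define
\[
T^\delta:=\lambda^{-1}\ln(\beta_1/\delta)>0,\qquad T:=T^\delta+1 .
\]
Then $\delta e^{\lambda T}\leqslant\beta_0$, so Proposition \ref{p:con} gives a strong solution on $[0,T]$, uniquely determined by its initial data. These data have the form \eqref{data} with
\[
u^{\mathrm r}:=\delta^{-2}(u-u^{\mathrm a})(0)\in H^1_0\cap H^2 ,
\]
and \eqref{err} at $t=0$ bounds $\|u^{\mathrm r}\|_2$ by a constant $c_6$.

At time $T^\delta$ we have $(\eta^{\mathrm a},u^{\mathrm a})=\beta_1(W_n,\lambda W_n)$. By \eqref{cut2}, \eqref{err} and the trace inequality, each of the six quantities in \eqref{escape} is at least $2m\beta_1-C\beta_1^2$, with $C$ independent of $\beta_1$. Choose $\beta_1\leqslant m/C$, and set $\epsilon:=m\beta_1$ and $c_8:=1/m$. Then \eqref{escape} holds and $T^\delta=c_7^{-1}\ln(\epsilon c_8/\delta)$. The theorem is proved.\hfill$\Box$

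\appendix
\section{Analysis tools}
\renewcommand{\thesection}{A}

We collect the standard facts used above.

\begin{lem}
For $j=1,2$ and $f\in H^j$,
\begin{equation}\label{interp}
\|f\|_{j-1}^2\lesssim\|f\|_j\|f\|_{j-2}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat $j=1$ and $f\neq0$, since the case $j=2$ follows by applying this to $\nabla f$. Let $\phi_s:=\min\{1,\operatorname{dist}(y,\partial\Omega)/s\}$ for $s>0$. The integral of $|f|^2$ over any horizontal plane is $O(\|f\|_0\|f\|_1)$. Hence
\begin{align*}
\|f\|_0^2&=\int_\Omega f\,\overline{\phi_sf}\dd y+\int_\Omega(1-\phi_s)|f|^2\dd y\\
&\leqslant C\|f\|_{-1}\big(\|f\|_1+s^{-1}\|f\|_0\big)+Cs\|f\|_0\|f\|_1 .
\end{align*}
Take $s=\|f\|_0/(2C\|f\|_1)$.
\end{proof}

\begin{lem}\label{l:prod}
\textup{(1)} For $k=1,2$ we have $[ab]_k\lesssim[a]_2[b]_k$.

\textup{(2)} Let $\Theta(y_3,X)$ be $C^3$ for $|X|\leqslant1/2$ and $y_3$ in each closed layer, with $\Theta(y_3,0)=0$. If $X=X(y,t)$ is small in $H^2$, then $[\Theta(y_3,X)]_2\lesssim[X]_2$.
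\end{lem}

\begin{proof}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give $H^2\cdot H^j\subset H^j$ for $j=0,1,2$, and $H^1\cdot H^1\subset L^2$. By duality, $H^2\cdot H^{-1}\subset H^{-1}$ and $L^2\cdot H^1\subset H^{-1}$. Thus
\[
\|ab\|_k\lesssim\|a\|_2\|b\|_k,\quad\|ab_t\|_{k-2}\lesssim\|a\|_2\|b_t\|_{k-2},\quad\|a_tb\|_{k-2}\lesssim\|a_t\|_0\|b\|_k ,
\]
which proves (1). For (2), the spatial derivatives of $\Theta(y_3,X)$ of order at most two are bounded pointwise by a multiple of $|X|+|\nabla X|+|\nabla X|^2+|\nabla^2X|$, and its time derivative by a multiple of $|X_t|$.
\end{proof}

\begin{lem}\label{l:time}
Let $k\in\{2,3\}$, $v\in Z^k(0,T)$ and $\sigma:=\int_0^tv$. If $T\geqslant1$ or $v(0)=0$, then $v\in C^0([0,T],H^{k-1})$ and
\begin{equation}\label{time}
\|\sigma\|_{Z^k(0,T)}+\sup_{[0,T]}e^{-\gamma t}\big([\sigma]_k+\|v\|_{k-1}\big)\lesssim\|v\|_{Z^k(0,T)} .
\end{equation}
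\end{lem}

\begin{proof}
We have $e^{-\gamma t}\|\sigma(t)\|_k\leqslant\int_0^te^{-\gamma(t-s)}e^{-\gamma s}\|v(s)\|_k\dd s$. Young's inequality bounds this function in $L^2$ and in $L^\infty$. On a time interval of length one, $L^2(H^k)\cap H^1(H^{k-2})$ is continuously embedded in $C^0(H^{k-1})$ \cite[Chapter 1, Theorem 3.1]{LM}. We apply this on unit subintervals, after extending $v$ by zero to $t<0$ if $v(0)=0$. This bounds $e^{-\gamma t}\|v\|_{k-1}$, and \eqref{time} follows because $\sigma_t=v$.
\end{proof}

\begin{lem}[{Paley--Wiener theorem, \cite[Theorem 1.8.3]{ABHN}}]\label{l:PW}
Let $\mathcal{X}$ be a Hilbert space. The Laplace transform is a bijection from the set of $f$ with $e^{-\gamma t}f\in L^2((0,\infty),\mathcal{X})$ onto the set of holomorphic functions $\hat f:\{\re z>\gamma\}\to\mathcal{X}$ for which
\[
\sup_{s>\gamma}\int_{\mathbb{R}}\|\hat f(s+\ii\tau)\|_{\mathcal{X}}^2\dd\tau<\infty .
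\]
The supremum equals $2\pi\int_0^\infty e^{-2\gamma t}\|f\|_{\mathcal{X}}^2\dd t$.
\end{lem}

\end{document}
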